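# A short proof of the birational rigidity of a double quadric with a node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Grinenko's theorem: a three-dimensional double quadric with one node is birationally rigid, and its group of birational automorphisms is a free product of groups of order two, extended by the biregular automorphisms. One local estimate, proved by a dimension count, excludes both the node and the smooth points as maximal centres. The proof uses no vanishing theorem, no inversion of adjunction, no resolution graph and no generality assumption.

## 1. The theorem and its earlier proofs

We work over $\mathbb C$. Let $Q\subset\mathbb P^4$ be a smooth quadric and $F=\{f=0\}$ a quartic. Assume that $F$ and $\Sigma=F\cap Q$ each have a node (ordinary double point) at $P$ and are smooth elsewhere. Let $\pi\colon V\to Q$ be the double cover $w^2=f$. We denote its node by $P$ as well, and the covering involution by a bar. The class $H=\pi^*\mathcal O(1)$ satisfies $K_V=-H$ and $H^3=4$.

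A *split line* is an irreducible curve $B\subset V$ such that $\pi(B)$ is a line and $\bar B\ne B$. These are the lines of types A and B in [G], where points of tangency may coincide. Each split line defines a birational involution $\tau_B$, recalled in §6.

A *test pair* $(W,Y)$ consists of a projective variety $W$, smooth in codimension one, and a divisor $Y$ such that $|Y|$ has no fixed components and the threshold $\alpha(W,Y)$ is finite. The threshold is the least $\alpha\ge0$ such that $|m(Y+\beta K_W)|=\varnothing$ for all rational $\beta>\alpha$ and all integers $m>0$ with $m\beta\in\mathbb Z$. Thus $\alpha(V,nH)=n$.

**Theorem.**

1. *For every test pair $(W,Y)$ and every birational map $\psi\colon V\dashrightarrow W$, there is a product $\chi$ of involutions $\tau_B$ such that*
$$\alpha\bigl(V,(\psi\chi)^{-1}_*|Y|\bigr)\le\alpha(W,Y).$$
2. *$V$ is not rational, and is not birational to a fibration into conics or del Pezzo surfaces.*
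3. *$\operatorname{Bir}V=\bigl(\mathop{\ast}_B\langle\tau_B\rangle\bigr)\rtimes\operatorname{Aut}V$, where the free product runs over all split lines.*

### Earlier proofs

The smooth case is due to Iskovskikh [I]. Grinenko [G] proved the theorem under three generality conditions on the lines through $P$. Most of his paper is an analysis of resolution graphs over the node.

The simplest proof I know of is Shramov's [Sh], which covers all $\mathbb Q$-factorial nodal double quadrics. It quotes three results:

- the $4n^2$-inequality at a smooth point [P, C];
- Corti's inequality at a node [C, Theorem 3.10], which rests on the connectedness principle and hence on Kawamata–Viehweg vanishing;
- Iskovskikh's computation of the action of $\tau_B$ on divisor classes.

It then goes through a classification of curves of degree at most three and of pairs of lines, with six computations of triple intersections on blow-ups. The later $2n^2$-inequality for $cA_1$ points [KOPP] does not by itself exclude the node, since $H^3=4$.

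### What is new

The contribution is the proof. It needs none of the three quoted results, and it also shortens the remaining argument.

- **Points.** The two local inequalities are replaced by one estimate, Lemma 1. Its proof uses only the rank of a Jacobian matrix and the semicontinuity of fibre dimension.
- **Curves.** All curves and pairs of lines are handled by intersecting with lines of $Q$ and by one lemma on plane sections. No intersection numbers on blow-ups are computed.
- **Involutions.** The untwisting formula follows from the group law and one intersection number, simultaneously for lines through $P$ and lines missing $P$.

Several ideas are borrowed. Measuring discrepancies by dimensions of spaces of jets comes from Mustață [Mus] and Ein–Mustață–Yasuda [EMY]. Bounding multiplicities through leading monomials comes from de Fernex–Ein–Mustață [dFEM]. Lines of $Q$ as test curves, and hyperplane sections through a line or a conic, appear in [G, Sh]. No result of these papers is assumed. We treat Grinenko's case of one node, not Shramov's extension to several.

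## 2. Standard facts and notation

Besides the theorems of Bertini and Bézout and the semicontinuity of fibre dimension, we use the following.

**(F1)** A local complete intersection ring that is regular in codimension $\le3$ is factorial. Restriction from a smooth projective fourfold to a smooth ample divisor is an isomorphism on Picard groups [SGA2, Exp. XI, XII].

**(F2)** On a normal projective surface, intersection with Cartier divisors extends to a $\mathbb Q$-valued pairing on Weil divisors. For effective divisors without common components it is a sum of bilinear local terms, positive at each common point [Mum, II(b)].

**(F3)** A birational self-map of a smooth K3 surface is biregular. On an elliptic K3 surface, a nonzero torsion section is disjoint from the zero section (see [Si, VII.3.1]).

First we check that $\operatorname{Cl}V=\mathbb ZH$. Let $X$ be the double cover $w^2=f$ of $\mathbb P^4$. Its affine cone is a five-dimensional hypersurface, singular along a line, so $\operatorname{Cl}X=\mathbb ZH$ by (F1). The blow-up of $X$ at $P$ is smooth and finite over $\operatorname{Bl}_P\mathbb P^4$. It contains $V_0=\operatorname{Bl}_PV$ as a smooth divisor in the ample class $2H-E_X$, where $E_X$ is the exceptional quadric. By (F1), $\operatorname{Pic}V_0$ is generated by $H$ and the exceptional divisor $E_0$, which proves the claim. Recall also that
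$$E_0\cong\mathbb P^1\times\mathbb P^1,\qquad E_0|_{E_0}=\mathcal O(-1,-1),\qquad K_{V_0}=-H+E_0 .$$

Throughout, $\mathcal M\subset|nH|$, with $n\ge1$, is a linear system without fixed components. We call $n$ its *degree*. We put $\nu_0=\operatorname{ord}_{E_0}\mathcal M$, and $\nu_B=\operatorname{mult}_B\mathcal M$ for an irreducible curve $B$.

## 3. A local estimate

The *leading exponent* of a nonzero power series in $x,y$ is the lexicographically least $(i,j)$ such that $x^iy^j$ occurs in it. Leading exponents add under multiplication.

A *divisor over* a smooth variety $X$ is a prime divisor $E$ on a smooth variety mapping birationally to $X$. Its *centre* is its image in $X$, and its *discrepancy* is the order of the Jacobian along $E$.

**Lemma 1.** *Let $E$ be a divisor of discrepancy $a$ over a smooth threefold $X$, and let $S\subset X$ be a smooth surface containing its centre. Let $o$ be the image of a general point of $E$, and let $x,y$ be local coordinates on $S$ at $o$. If $h\in\mathcal O_{X,o}$ and $h|_S\neq0$ has leading exponent $(i,j)$, then*
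$$\operatorname{ord}_Eh\le a\max(i,j).$$

*Proof.* Put $N=\operatorname{ord}_Eh$, which we may assume positive. Extend $x,y$ to coordinates $x,y,z$ with $S=\{z=0\}$. At the general point of $E$ choose analytic coordinates $t,u_1,u_2$ with $E=\{t=0\}$ and $z=t^e$, where $e\ge1$. The full Jacobian is $t^a$ times a unit. Hence the matrix $J=\partial(x,y)/\partial(u_1,u_2)$ has determinant $t^{a+1-e}$ times a unit.

Let $R=\mathbb C[t]/(t^N)$. In the region of $R^2=\mathbb C^{2N}$ where constant terms are small, consider the analytic set
$$\mathcal A=\{(\xi,\eta): h(\xi,\eta,t^e)=0\text{ in }R\}.$$

*The set $\mathcal A$ is large.* The pull-back of $h$ is divisible by $t^N$. So the map $\Phi(u)=(x(t,u),y(t,u))$ sends a neighbourhood of $0\in R^2$ into $\mathcal A$. Its differential at $0$ is multiplication by $J(t,0)$. By the Smith normal form, the cokernel has dimension at most $a+1-e\le a$. Thus $\mathcal A$ has codimension at most $a$ at $\gamma=\Phi(0)$. Both entries of $\gamma$ are divisible by $t$.

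*Degeneration.* Put $k=j+1$ and fix an integer $d>k(i+1)$. The family
$$h_\lambda=\lambda^{-ki-j}\,h(\lambda^kx,\lambda y,\lambda^{de}z)$$
is holomorphic at $\lambda=0$, and $h_0$ is a nonzero constant times $x^iy^j$. Define $\mathcal A_\lambda$ by replacing $h$ with $h_\lambda$. For $\lambda\ne0$, the linear automorphism
$$(\xi(t),\eta(t))\longmapsto\bigl(\lambda^{-k}\xi(\lambda^dt),\ \lambda^{-1}\eta(\lambda^dt)\bigr)$$
carries $\mathcal A$ to $\mathcal A_\lambda$. Since $d>k$, the image of $\gamma$ tends to $0$ as $\lambda\to0$. By semicontinuity of fibre dimension, $\mathcal A_0$ has codimension at most $a$.

Now $\mathcal A_0=\{\xi^i\eta^j=0\}$ is the union of the subspaces $t^rR\times t^sR$ with $0\le r,s\le N$ and $ir+js\ge N$. One of them therefore has $r+s\le a$, and $N\le ir+js\le a\max(i,j)$. ∎

## 4. Reduction to curves

Call a line $L\subset Q$ *good* if no component of $\pi^{-1}(L)$ lies in the base locus of $\mathcal M$. All but finitely many lines are good. For $p\in Q$ put
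$$m(p)=\min_{D\in\mathcal M}\operatorname{mult}_p\pi_*D .$$
For general $D$, the divisor $\pi_*D\in|\mathcal O_Q(2n)|$ does not contain a given good line. Hence
$$\sum_{p\in L}m(p)\le2n\qquad\text{for every good line }L.\tag{1}$$
Infinitely many lines of $Q$ pass through each point, so $m(p)\le2n$ for all $p$. Since $\pi^*\pi_*D=D+\bar D$, we have $m(P)=2\nu_0$, and we obtain
$$\nu_0\le n,\qquad \operatorname{mult}_o\mathcal M+\operatorname{mult}_{\bar o}\mathcal M\le2n\quad\text{whenever }o\ne\bar o .\tag{2}$$

**Proposition 2.** *Suppose that $\nu_B\le n$ for every irreducible curve $B$. Then $\operatorname{ord}_E\mathcal M\le n\,a(E)$ for every exceptional divisor $E$ over $V$, where $a(E)$ is its discrepancy.*

*Proof.* Write $a=a(E)$, and let $D\in\mathcal M$ be general.

*The centre is a curve $B$.* Near a general point of $B$, choose a smooth surface $S\supset B$ with $D|_S=\nu_BB$, and coordinates on $S$ with $B=\{x=0\}$. The leading exponent is $(\nu_B,0)$, so Lemma 1 gives $\operatorname{ord}_ED\le\nu_Ba\le na$.

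*The centre is $P$.* The strict transform $D_0\subset V_0$ cuts a curve of bidegree $(\nu_0,\nu_0)$ on $E_0$. Apply Lemma 1 with $X=V_0$ and $S=E_0$, taking for $x,y$ affine coordinates on the two factors of $E_0$. Then $i,j\le\nu_0$. The discrepancy of $E$ over $V_0$ is $a-\operatorname{ord}_EE_0$, so
$$\operatorname{ord}_ED=\operatorname{ord}_ED_0+\nu_0\operatorname{ord}_EE_0\le\nu_0a\le na .$$

*The centre is a smooth point $o$.* Put $\theta=\operatorname{ord}_E\mathcal M/a$, which we may assume positive. Take $D_1,D_2\in\mathcal M$ without common components. A general $S\in|H|$ through $o$ is smooth at $o$ and meets $D_1\cap D_2$ in a finite set. The equations of $D_1,D_2$ thus generate an ideal $I\subset\mathcal O_{S,o}$ of colength at most $D_1D_2S=4n^2$. Since $I^k/I^{k+1}$ has $k+1$ generators, the colength of $I^r$ is at most $2r(r+1)n^2$.

Fix $r\ge1$. Let $N$ be the largest integer less than $2r\theta$, and let $\Lambda$ be the set of leading exponents of nonzero elements of $I^r$. A product of two such elements lifts to a function on $V$ of order at least $2r\theta a>Na$ along $E$. By Lemma 1, $(N,N)\notin\Lambda+\Lambda$.

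The central symmetry of the square $\{0,\dots,N\}^2$ therefore sends points of $\Lambda$ to points outside $\Lambda$. So at least half of the square lies outside $\Lambda$. The corresponding monomials are linearly independent modulo $I^r$, whence
$$2r^2\theta^2\le\tfrac12(N+1)^2\le2r(r+1)n^2 .$$
Letting $r\to\infty$ gives $\theta\le n$. ∎

## 5. Curves of multiplicity greater than $n$

The Hessian at a node is nondegenerate, which gives the following.

**(N)** Let $\Gamma\subset Q$ be a smooth curve. The differential of a local equation of $\Sigma$, viewed as a section of $\Omega^1_Q|_\Gamma$, has no zero on $\Gamma\cap\Sigma$ other than $P$, and a zero at $P$ is simple.

The next lemma treats smooth conics and pairs of lines together.

**Lemma 3.** *Let $\Gamma$ be a reduced plane section of $Q$ with no component in $\Sigma$. Suppose that $\pi^{-1}(\Gamma)=Z\cup\bar Z$, where $Z$ is connected and has no component in common with $\bar Z$. If $\nu_B\ge n$ for all components $B$ of $Z$, then equality holds for all of them.*

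*Proof.* Let the plane be $x_0=x_1=0$. The one or two components of $Z$ map isomorphically to those of $\Gamma$. As $Z$ is connected, $w|_Z$ descends to a section of $\mathcal O_\Gamma(2)$, which extends to a quadratic form $g$. On $Q$ we can then write
$$f=g^2+x_0A_0+x_1A_1$$
with cubic forms $A_0,A_1$. Along $\Gamma$, in any affine chart, $df=2g\,dg+A_0\,dx_0+A_1\,dx_1$. By (N), on each component of $\Gamma$ the forms $g,A_0,A_1$ have at most one common zero, counted with multiplicity. Since $g$ has finitely many zeros there, the same holds for $g,A_0$ alone after a general linear change of $x_0,x_1$. In particular, $A_0$ vanishes identically on no component of $\Gamma$.

The surface $S=\{x_1=0\}\subset V$ is normal. Indeed, it is Cohen–Macaulay, it is smooth at general points of $Z\cup\bar Z$, and Bertini's theorem applies elsewhere. On $S$ we have $(w-g)(w+g)=x_0A_0$, so for some effective divisor $G$,
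$$\operatorname{div}x_0=Z+\bar Z,\qquad \operatorname{div}(w-g)=Z+G,\qquad \operatorname{div}A_0=G+\bar G .$$

Let $C$ be a component of $\bar Z$. On $C$ we have $w-g=-2g$, so a point $o\in G\cap C$ is a common zero of $g$ and $A_0$. There is at most one such point. At it, one of the Cartier divisors $G+Z$ and $G+\bar G$ meets $C$ with multiplicity $1$. Moreover $o=\bar o$, so both $Z$ and $\bar G$ pass through $o$. By (F2), $G\cdot C<1$. Hence
$$Z\cdot C=2H\cdot C-G\cdot C>H\cdot C .\tag{3}$$

Now suppose that $\nu_B>n$ for some component $B$ of $Z$. Take a general $D\in\mathcal M$, and let $\mu$ be the largest integer for which
$$\Delta=D|_S-\mu(Z+\bar Z)\sim(n-\mu)H$$
is effective. Then $\mu<n$, since otherwise $D|_S=n(Z+\bar Z)$ by degree. As $\Delta\ge(n-\mu)Z$, the maximality of $\mu$ gives a component $C$ of $\bar Z$ that is not contained in $\Delta$. Then
$$(n-\mu)H\cdot C=\Delta\cdot C\ge(n-\mu)Z\cdot C,$$
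contradicting (3). ∎

**Proposition 4.** *If $\nu_B>n$, then $B$ is a split line, and $\nu_{B'}<n$ for every other split line $B'$.*

*Proof.* Put $\Gamma=\pi(B)$. Orthogonality refers to the bilinear form $\langle\ ,\ \rangle$ of $Q$.

*Step 1: $\Gamma\not\subset\Sigma$.* Suppose otherwise, and let $p\in\Gamma$ be general. The tangent plane to $\Sigma$ at $p$ cuts $Q$ in two lines through $p$, possibly equal. If one of them, $L$, differs from $\Gamma$, then it is good because $p$ is general. The cycle $\pi^*L$ has multiplicity $2$ at the point over $p$. Intersecting it with a general member of $\mathcal M$ gives $2n\ge2\nu_B$, a contradiction.

So $\Gamma$ is a line, and the tangent plane is $\Gamma^\perp$ for general $p$. This plane defines a subbundle $\mathcal O(1)\subset N_{\Gamma/Q}$. The quotient is $\mathcal O$, because $\deg N_{\Gamma/Q}=1$. The map $df\colon N_{\Gamma/Q}\to\mathcal O(4)$ factors through this quotient. It thus has at least four zeros counted with multiplicity, contrary to (N).

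*Step 2: $B$ is a split line.* By Step 1 and (2), $B\ne\bar B$. Hence $\deg\Gamma=H\cdot B$, and $m(p)\ge\nu_B>n$ for all $p\in\Gamma$. Intersecting two general members of $\mathcal M$ gives $\nu_B^2\deg\Gamma\le4n^2$, so $\deg\Gamma\le3$. Since $Q$ contains no plane, $\Gamma$ is a line, a conic or a twisted cubic. Lemma 3 excludes conics.

Suppose that $\Gamma$ is a twisted cubic, parametrized by $p(s)$. The form $\langle p(s),p(t)\rangle$ on $\mathbb P^1\times\mathbb P^1$ has bidegree $(3,3)$ and is symmetric, whereas the cube of the equation of the diagonal is antisymmetric. So this form has infinitely many zeros off the diagonal. Thus infinitely many chords of $\Gamma$ lie on $Q$, contrary to (1).

*Step 3: uniqueness.* Suppose that $B'\ne B$ is a split line with $\nu_{B'}\ge n$, and put $\Gamma'=\pi(B')$. If $\Gamma\cap\Gamma'=\varnothing$, then each $p\in\Gamma$ is joined by a line of $Q$ to a point of $p^\perp\cap\Gamma'$. This contradicts (1).

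So $\Gamma$ meets $\Gamma'$. By (2), no point $o\in B$ with $o\neq\bar o$ has $\bar o\in B'$. Hence $B'\ne\bar B$, and $B$ meets $B'$. This contradicts Lemma 3 for $Z=B\cup B'$. ∎

## 6. The involutions

Let $B$ be a split line and $\ell=\pi(B)$. A general hyperplane through $\ell$ cuts $Q$ in a smooth quadric surface. Let $S\subset V$ be its preimage.

The branch curve of $S$ has bidegree $(4,4)$ and is smooth off $\ell$ by Bertini's theorem. At each of the finitely many points of $\ell\cap\Sigma$, the tangent plane of the quadric surface is general among the planes through $\ell$ in the tangent space of $Q$. So the branch curve is smooth there too, except for a node at $P$ if $P\in\ell$. The minimal resolution $\tilde S$ is therefore a K3 surface, with one exceptional $(-2)$-curve $\Theta$ if $P\in B$ and none otherwise.

The ruling transverse to $\ell$ makes $\tilde S$ an elliptic surface. The strict transforms of $B$ and $\bar B$ are sections. Each has self-intersection $-2$ and meets $\Theta$ once, if $\Theta$ is present. On $S$ we have $(B+\bar B)\cdot\bar B=\ell^2=0$, so
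$$c:=B\cdot\bar B=-\bar B^2=\begin{cases}2,&P\notin B,\\ 3/2,&P\in B.\end{cases}$$
On $\tilde S$, the two sections have intersection number $2$ or $1$ respectively. In particular, they meet.

Projection from $\ell$ gives a map $V\dashrightarrow\mathbb P^2$, and $S$ is the preimage of a general line. The generic fibre is thus a curve of genus one, with rational points $b,\bar b$ given by $B,\bar B$. As in [I, G], define $\tau_B$ to be the fibrewise inversion with origin $\bar b$.

**Proposition 5.** *Let $\mathcal M'=(\tau_B)_*\mathcal M$ have degree $n'$ and multiplicity $\nu'_B$ along $B$. Then*
$$n'=n+4c\,(n-\nu_B),\qquad n'-\nu_B'=-(n-\nu_B).$$

*Proof.* By (F3), $\tau_B$ acts biregularly on $\tilde S$. It preserves each fibre and the zero section. It therefore preserves $\Theta$, which is the component of its fibre that meets the zero section. So $\tau_B$ is an automorphism of $S$ preserving $\bar B$.

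Since $S$ is general, the moving part of $\mathcal M|_S$ has class
$$M=nH-\nu_BB-\nu_{\bar B}\bar B,$$
and $\tau_B$ takes it to the corresponding class $M'$ for $\mathcal M'$. Put $\varepsilon=n-\nu_B$ and $\bar\varepsilon=n-\nu_{\bar B}$, and define $\varepsilon',\bar\varepsilon'$ likewise.

On the generic fibre of $\tilde S$ we have $H\sim b+\bar b$ and $\tau_B(b)\sim2\bar b-b$. So on this fibre
$$M\sim\varepsilon b+\bar\varepsilon\,\bar b,\qquad M'\sim-\varepsilon b+(\bar\varepsilon+2\varepsilon)\bar b .$$
The two sections meet, so $b-\bar b$ is not torsion, by (F3). Hence the classes $b,\bar b$ are linearly independent, and
$$\varepsilon'=-\varepsilon,\qquad\bar\varepsilon'=\bar\varepsilon+2\varepsilon .$$
Finally, the equality $M\cdot\bar B=M'\cdot\bar B$ reads $n+c(\varepsilon-\bar\varepsilon)=n'+c(\varepsilon'-\bar\varepsilon')$. This gives $n'=n+4c\varepsilon$. ∎

## 7. Proof of the theorem

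**Part 1.** Let $\mathcal M=\psi^{-1}_*|Y|$ have degree $n>\alpha(W,Y)$. We claim that $\nu_B>n$ for some curve $B$. If not, let $U$ be a smooth projective model dominating $V$ and $W$, and let $\mathcal M_U$ be the strict transform of $\mathcal M$. By Proposition 2,
$$\mathcal M_U+nK_U\sim\sum_E\bigl(n\,a(E)-\operatorname{ord}_E\mathcal M\bigr)E\ \ge0,$$
where $E$ runs over the divisors exceptional over $V$. Pushing forward to $W$ gives $|Y+nK_W|\ne\varnothing$, a contradiction.

By Proposition 4, $B$ is a split line. By Proposition 5, replacing $\psi$ with $\psi\tau_B$ lowers the integer $n$. After finitely many steps, $n\le\alpha(W,Y)$.

**Part 2.** Suppose that $V$ is birational to such a fibration. Take a smooth projective model $W$ of it, and let $Y$ be the pull-back of a very ample divisor on the base. A general fibre has no pluricanonical forms, so $\alpha(W,Y)=0$. But every transform of $|Y|$ on $V$ has degree at least $1$, contrary to Part 1. In particular, $V$ is not birational to $\mathbb P^1\times\mathbb P^2$.

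**Part 3.** Let $\psi\in\operatorname{Bir}V$, and apply Part 1 to the test pair $(V,H)$. We get $(\psi\chi)^{-1}_*|H|\subset|H|$, with equality by dimension. As $|H|$ defines $\pi$, the map $\psi\chi$ covers an automorphism of $Q$. It is biregular because $V$ is the normalization of $Q$ in $\mathbb C(V)$. So $\operatorname{Aut}V$ and the $\tau_B$ generate $\operatorname{Bir}V$.

An automorphism $\sigma$ preserves $H=-K_V$. It therefore permutes the split lines, and $\sigma\tau_B\sigma^{-1}=\tau_{\sigma(B)}$. Thus the $\tau_B$ generate a normal subgroup.

It remains to show that a word $\tau_{B_k}\cdots\tau_{B_1}$ with $k\ge1$ and $B_i\ne B_{i+1}$ is never biregular. Put $\mathcal M_0=|H|$ and $\mathcal M_i=(\tau_{B_i})_*\mathcal M_{i-1}$, and let $n_i$ be the degree of $\mathcal M_i$. The inequality
$$\operatorname{mult}_{B_i}\mathcal M_{i-1}<n_{i-1}$$
holds for $i=1$. If it holds for $i$, then Proposition 5 gives $n_i>n_{i-1}$ and $\operatorname{mult}_{B_i}\mathcal M_i>n_i$. Proposition 4 then gives the inequality for $i+1$. Hence $n_k>1$, so the word does not preserve $|H|$. This proves both that the product is free and that it meets $\operatorname{Aut}V$ trivially. ∎
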